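\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\pa{\partial}
\def\la{\lambda}
\def\e{\varepsilon}
\def\K{\mathcal K}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\title[No collapse for the Davey--Stewartson system]{Absence of collapse for the elliptic--hyperbolic Davey--Stewartson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the elliptic--hyperbolic Davey--Stewartson system with the radiation condition on the mean flow, an $L^2$ critical problem for which blow up has been reported numerically. We prove that collapse does not occur, whatever the size of the data and the strength of the focusing term. A smooth localized solution either is global and scatters, or sends a fixed amount of mass to spatial infinity at unbounded speed. In particular, no solution blows up in finite time with bounded variance, or at the self similar or log-log speed, and every solution bounded in $H^1$ scatters. We do not exclude the second alternative.
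\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The elliptic--hyperbolic Davey--Stewartson system
\begin{equation}\label{ds0}
iu_t+\Delta u=a_0|u|^2u+a_1u\,\pa_{x_1}\varphi,\qquad (\pa_{x_1}^2-\pa_{x_2}^2)\varphi=\pa_{x_1}|u|^2
\end{equation}
models packets of water waves under strong surface tension \cite{DS,DR}. In the characteristic variables $x=\frac{x_1+x_2}{\sqrt2}$, $y=\frac{x_1-x_2}{\sqrt2}$, the mean flow is determined by the radiation condition: $\varphi\to0$ as $x\to+\infty$ and as $y\to+\infty$. This leads to
\begin{equation}\label{ds}
{\rm (DS)}\quad\left\{\begin{array}{l}
iu_t+\Delta u=Vu,\qquad u(0)=u_0,\qquad z=(x,y)\in\RR^2,\\[1mm]
\displaystyle V=c_0|u|^2+c_1\int_y^{+\infty}\pa_x|u|^2(x,y')\,dy'+c_2\int_x^{+\infty}\pa_y|u|^2(x',y)\,dx',
\end{array}\right.
\end{equation}
with $c_0=a_0+\frac{a_1}2$ and $c_1=c_2=-\frac{a_1}4$. We allow all real coefficients with
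$$c_1c_2\neq0 .$$
For $u_0$ in the space
$$\Sigma=\{f\in H^2(\RR^2):\ |z|^2f\in L^2\},$$
there is a unique maximal solution $u\in\mathcal C([0,T),\Sigma)$, and
\begin{equation}\label{crit}
T<+\infty\quad\text{implies}\quad\lim_{t\uparrow T}\|u(t)\|_{H^2}=+\infty,
\end{equation}
see Appendix \ref{app}. The mass $M=\int|u|^2$ is conserved. The equation is invariant under the scaling $\la u(\la^2t,\la z)$, $\la>0$, which preserves $M$, and under the pseudo conformal transformation
\begin{equation}\label{pc}
v(s,z)=\frac1{|s|}e^{i\frac{|z|^2}{4s}}u\Big(-\frac1s,\frac z{|s|}\Big),\qquad s<0 .
\end{equation}
The map $|u|^2\mapsto V$ loses one derivative. It is also not symmetric, so that the usual conservation laws of energy and momentum are not available.

\subsection{Small data and the integrable case}
The study of the Cauchy problem goes back to Ghidaglia and Saut \cite{GS} and Linares and Ponce \cite{LP}. Global existence for small localized data was proved by Hayashi and Saut \cite{HS} in analytic classes, and by Hayashi and Hirata \cite{HH} and Chihara \cite{Ch} in weighted Sobolev spaces. Hayashi \cite{Ha} removed the smallness assumption from the local theory.

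For one particular ratio of the coefficients, \eqref{ds0} is the integrable DS\,I equation, where large data are accessible by inverse scattering \cite{FSa,FSu}. For other coefficients, we know of no description of large solutions beyond the local existence time. We refer to \cite{KS} for a survey.

\subsection{The collapse problem}
For $c_1=c_2=0$ and $c_0<0$, equation \eqref{ds} is the focusing cubic Schr\"odinger equation. Its negative energy solutions in $\Sigma$ \emph{collapse}, by which we mean that they blow up in finite time while the variance $\int|z|^2|u|^2$ remains bounded \cite{Gl}. The stable regime near the ground state has the log-log speed \cite{MR}. Collapse also occurs for the elliptic--elliptic Davey--Stewartson system \cite{GS}, and Ozawa \cite{Oz} found an explicit blow up solution in the hyperbolic--elliptic case.

In the elliptic--hyperbolic case, blow up was reported in the simulations of Besse and Bruneau \cite{BB}; see also \cite{FKMS} for DS\,I with other boundary conditions. To our knowledge, it has remained open whether solutions of \eqref{ds} can collapse.

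\subsection{Statement of the result}
We show that they cannot.

\begin{theorem}[Scattering or escape]\label{main}
Let $c_0\in\RR$ and $c_1c_2\ne0$. Let $u_0\in\Sigma$ have mass $M>0$, and let $u\in\mathcal C([0,T),\Sigma)$ be the maximal solution of \eqref{ds}. Then exactly one of the following holds.

\noindent{\em (Scattering)}: $T=+\infty$, $u$ is bounded in $H^2$, and there is $u_+\in L^2$ such that
$$\|u(t)-e^{it\Delta}u_+\|_{L^2}\to0\quad\text{as } t\to+\infty.$$

\noindent{\em (Escape)}: with $L(t)=\int_0^t\|\nabla u(t')\|_{L^2}dt'$, there holds
$$\|\nabla u(t)\|_{L^2}\to+\infty\quad\text{and}\quad\frac{L(t)}{1+t}\to+\infty\quad\text{as } t\uparrow T,$$
and for some $\delta=\delta(M,c_0,c_1,c_2)>0$ and all $t$ close to $T$,
\begin{equation}\label{escape}
\inf_{z_0\in\RR^2}\int_{|z-z_0|>\delta L(t)}|u(t,z)|^2dz\geq\delta .
\end{equation}
\end{theorem}

\begin{corollary}[Absence of collapse]\label{cor}
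Let $u$ be as in Theorem \ref{main}.

\noindent{\rm (i)} If $T<+\infty$, then $\int_0^T\|\nabla u\|_{L^2}dt=+\infty$, and a mass at least $\delta$ leaves every bounded set as $t\uparrow T$. In particular, $u$ does not collapse.

\noindent{\rm (ii)} If $\liminf_{t\uparrow T}\|\nabla u(t)\|_{L^2}<+\infty$, then $u$ is global and scatters.

\noindent{\rm (iii)} There is no path $z(t)$ for which the family $|u(t,\cdot+z(t))|^2$, $0\le t<T$, is tight. Thus $\Sigma$ contains no nonzero solitary wave, breather or accelerating localized wave.
\end{corollary}

Points (i) and (ii) are immediate. Point (iii) follows because free waves tend to zero in $L^2$ on balls of fixed radius, uniformly in the center. Note that $c_0$ may be arbitrarily negative and $c_1,c_2$ arbitrarily small.

We do not know whether (Escape) ever occurs, so Theorem \ref{main} is not an unconditional global existence theorem. It also gives no uniform bound on transient focusing, which a simulation may be unable to tell apart from a singularity. Finally, we treat the standard form \eqref{ds0}, as in \cite{Ch}, and we use that its two characteristic directions are orthogonal.

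\medskip
\noindent{\bf Notation}: Implicit constants depend only on $M,c_0,c_1,c_2$. We set $\rho=|u|^2$ and write
$$V=c_0\rho+\K_1\rho_x+\K_2\rho_y .$$
We allow $\K_1$ to be either $c_1\int_y^{+\infty}dy'$ or $c_1\int_{-\infty}^ydy'$, and similarly for $\K_2$. In both cases $\K_1$ commutes with translations and
\begin{equation}\label{K}
|\K_1f|\le|c_1|\|f\|_{L^1_y},\qquad\pa_y\K_1f=\pm c_1f,\qquad2\int f\K_1f\,dy=c_1\Big(\int f\,dy\Big)^2 .
\end{equation}
This class of equations is stable under $x\mapsto-x$, which changes the sign of $c_1$, and under $x\leftrightarrow y$. Hence we assume $c_1,c_2>0$, and each statement in the $x$ direction has a counterpart in the $y$ direction.

We write $f^a=f(\cdot-a)$ for $a\in\RR^2$, and
$$\|f\|_X=\|f\|_{L^\infty_xL^2_y}+\|f\|_{L^\infty_yL^2_x}\lesssim\|f\|_{L^2}^{\frac12}\|\nabla f\|_{L^2}^{\frac12}.$$
The Fourier variable is $\zeta=(\xi,\eta)$, and $D=-i\nabla$. The multiplier $P_{\le\mu}$ has a smooth radial symbol with values in $[0,1]$, equal to $1$ for $|\zeta|\le\mu$ and to $0$ for $|\zeta|\ge2\mu$.

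\subsection{Strategy of the proof}
\leavevmode

\step1 Monotonicity formula. Let $n$ and $j$ be the densities of mass and of $x$-momentum, integrated in $y$. The radiation condition creates a force of constant sign:
$$\frac d{dt}\int j\,dx=c_1\int n_x^2\,dx .$$
This is the analogue of the Raman frequency shift in optics \cite{Go}. The force accelerates a concentrated bubble, but not its rear tail. To measure this, we use the functional $\int g(F)j\,dx$, where $F=\int_{-\infty}^xn$. For affine $g$, this is the bilinear virial functional of Planchon and Vega \cite{PV}; see also Colliander, Grillakis and Tzirakis \cite{CGT}.

We take instead an increasing weight $g$ \emph{of mean zero}, which behaves like $K-\frac1{F+\delta_0}$ up to logarithms. The factor $\frac1{F+\delta_0}$ is the one in the linearization of the Eckhaus equation \cite{CD}. For every $c_0$, the sum of the functionals in the $x$ and $y$ directions is increasing, and its derivative controls a bilinear quantity $A(t)$.

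\step2 Control of the $H^2$ norm. In place of energy conservation, we prove the scale invariant bound
$$\|\Delta u(t)\|_{L^2}^{\frac12}\lesssim\Lambda(t):=\|\Delta u_0\|_{L^2}^{\frac12}+\int_0^tA .$$
It is in the spirit of the long time Strichartz estimates of Dodson \cite{Do}. We use frequency localized bilinear identities, as in Ifrim and Tataru \cite{IT}. The lost derivative is recovered by an exponential weight, as in \cite{Doi,Ha,Ch}, and by a normal form \cite{Sh}.

\step3 Conclusion. Suppose that $\Lambda\to+\infty$ at a finite time $T$ and that $\Lambda$ is integrable. Then the errors created by cut-offs in space are negligible, and $n(t)$ converges to a measure. Near an atom of this measure, the functional of step 1 is essentially bounded above by the derivative of a nonnegative width which vanishes at $T$. Hence it cannot grow like $\Lambda$, a contradiction. Scattering then follows from \eqref{pc}.

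\section{Conservation laws and bilinear estimates}

\subsection{One dimensional conservation laws}
For $f\in H^2$, define the functions of $x$
$$n_f=\int|f|^2dy,\qquad j_f=2\Im\int\bar ff_x\,dy,\qquad q_f=4\int|f_x|^2dy .$$
We omit the index when $f=u$. If $if_t+\Delta f=Wf+R$ with $W$ real, then
\begin{equation}\label{laws}
\begin{aligned}
&\pa_tn_f+\pa_xj_f=2\Im\int\bar fR\,dy,\\
&\pa_tj_f+\pa_x(q_f-\pa_x^2n_f)=-2\int W_x|f|^2dy+2\Re\int(\bar Rf_x-\bar fR_x)\,dy .
\end{aligned}
\end{equation}
These identities hold in the sense of distributions when $f\in\mathcal C_tH^2$ and $Wf,R\in\mathcal C_tH^1$, which is always the case below. By \eqref{K},
\begin{equation}\label{Vx}
V_x=c_0\rho_x\pm c_2\rho_y+\pa_x\K_1\rho_x .
\end{equation}
Since $\int\rho\rho_y\,dy=0$, the last identity in \eqref{K} gives, for a solution of \eqref{ds},
\begin{equation}\label{lawu}
n_t+j_x=0,\qquad j_t+\pa_x(q-n_{xx}+\Pi)=c_1n_x^2,
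\end{equation}
where $\Pi=\int(c_0\rho^2+2\rho\,\K_1\rho_x)\,dy$. By \eqref{K} and the Gagliardo--Nirenberg inequalities,
\begin{equation}\label{flux}
\int\big(q+|n_{xx}|+|\Pi|+n|n_x|+n^3\big)dx\lesssim\|\Delta u\|_{L^2}.
\end{equation}

\subsection{Bilinear norms}
Let $(f\otimes\bar g)(x,y,y')=f(x,y)\bar g(x,y')$. Expanding the square,
\begin{equation}\label{square}
4\iint|\pa_x(f\otimes\bar g)|^2dydy'=n_fq_g+n_gq_f-2j_fj_g+2\pa_xn_f\,\pa_xn_g .
\end{equation}
We set $A_1(f)=\|\pa_x(f\otimes\bar f)\|_{L^2}^2$. We define $A_2(f)$ by exchanging $x$ and $y$, and let $A=A_1+A_2$ and $A(t)=A(u(t))$. By \eqref{square} and the Cauchy--Schwarz inequality,
\begin{equation}\label{A1}
A_1(u)=\int\Big(\frac G2+n_x^2\Big)dx,\qquad G=nq-j^2-n_x^2\ge0 .
\end{equation}

\begin{lemma}[Functional inequalities]\label{lefun}
For $f,g\in H^2$, with universal constants,
\begin{gather}
\|\pa_x(f\bar g)\|_{L^2_xL^1_y}\le\sqrt2\,\|\pa_x(f\otimes\bar g)\|_{L^2},\label{trace}\\
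\|f\|_{L^4_xL^\infty_y}^4\lesssim A(f),\qquad\int n_f^4\,dx\lesssim\|f\|_{L^2}^4\int(\pa_xn_f)^2dx.\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $x$, the kernel $\pa_x(f\otimes\bar g)$ has rank at most two. By its singular value decomposition, its $L^1$ norm on the diagonal $y=y'$ is at most the sum of the two singular values. This proves \eqref{trace}.

Let $\sigma=|f|^2$, $Y_1=\|\sigma\|^2_{L^2_xL^\infty_y}$ and $Y_2=\|\sigma\|^2_{L^2_yL^\infty_x}$. Then $Y_1\le\iint\sigma|\sigma_y|<+\infty$, and \eqref{trace} in the $y$ direction gives $Y_1\le(2Y_2A_2(f))^{1/2}$. Symmetrically, $Y_2\le(2Y_1A_1(f))^{1/2}$, and so $Y_1+Y_2\lesssim A(f)$. The last bound follows from $\|n_f\|_{L^\infty}^3\lesssim\|n_f\|_{L^1}\|\pa_xn_f\|_{L^2}^2$.
\end{proof}

Fix a compact time interval $I$. In the rest of this section and in Section \ref{secH2}, norms and integrals $\iint$ are taken over time and space, unless indicated otherwise. For $f,g\in\mathcal C(I,H^2)$, let
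$$B(f,g)=\sup_{a\in\RR^2}\|\pa_x(f^a\otimes\bar g)\|_{L^2}+\text{the same with $x$ and $y$ exchanged}.$$
This quantity is finite, symmetric, and subadditive in each argument. By \eqref{L4},
\begin{equation}\label{L8}
\|v\|^2_{L^4_{t,x}L^\infty_y}\lesssim B(v,v),\qquad\|v\|^2_{L^8_{t,x}L^2_y}\lesssim\|v\|_{L^\infty_tL^2}B(v,v)^{\frac12}.
\end{equation}
We call $f$ an \emph{average} of $v$ if $f=\int v^ad\nu(a)$ for a complex measure $\nu$ of total variation $\lesssim1$. By Minkowski's inequality, bounds on $B$ and on mixed Lebesgue norms pass from $v$ to its averages. A \emph{weight} is a bounded function $\phi$ of $(t,x)$ or of $(t,y)$, and $\phi'$ denotes its space derivative.

\begin{lemma}[Estimates on the potential]\label{leforce}
Let $u\in\mathcal C(I,H^2)$ solve \eqref{ds}, and let $\theta=\int_IA$. Then
\begin{equation}\label{VL2}
\|Vf\|_{L^2}\lesssim\theta^{\frac12}\|f\|_{L^\infty_tX}.
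\end{equation}
Let $f,g$ be averages of $v$, let $\phi$ be a weight, and let $P=p(D/\la)$ with $p\in\mathcal C_c^\infty$ fixed. Then
\begin{multline}\label{force}
\sup_a\Big|\iint\phi\,(\nabla V)^af\bar g\Big|+\la\Big|\iint\phi\,([P,V]f)\,\bar g\Big|\\
\lesssim\theta^{\frac12}\Big(\|\phi\|_{L^\infty}B(v,v)+\|\phi'\|_{L^4}\|v\|_{L^\infty_tL^2}B(v,v)^{\frac12}\Big).
\end{multline}
\end{lemma}

\begin{proof}
By Lemma \ref{lefun},
$$\|\rho_x\|_{L^2_{t,x}L^1_y}+\|\rho\|_{L^2_{t,x}L^\infty_y}+\|\K_1\rho_x\|_{L^2_{t,x}L^\infty_y}\lesssim\theta^{\frac12},$$
and likewise in the $y$ direction. This gives \eqref{VL2}.

For the first term in \eqref{force}, we use \eqref{Vx}. The contributions of $\rho_x$ and $\rho_y$ are handled by H\"older's inequality and the first bound in \eqref{L8}. For $\pa_x\K_1\rho_x$, we integrate by parts and estimate $\|\pa_x(\phi f\bar g)\|_{L^2_{t,x}L^1_y}$ by \eqref{trace} and the second bound in \eqref{L8}. The case of $V_y$ is symmetric. Finally, if $k$ is the kernel of $P$, then $\int|a||k(a)|da\lesssim\la^{-1}$ and
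$$[P,V]f=-\int_0^1\!\!\int k(a)\,a\cdot(\nabla V)^{sa}f^a\,da\,ds,$$
so the second term reduces to the first.
\end{proof}

\subsection{Bilinear virial identity}
The next identity is that of \cite{PV,CGT}, with source terms.

\begin{lemma}\label{levirial}
Let $f,g$ solve equations as in \eqref{laws}, with data $(W_f,R_f)$ and $(W_g,R_g)$. Then
$$\|\pa_x(f\otimes\bar g)\|_{L^2}^2\lesssim\sup_I\big(\|g\|_{L^2}^2\|j_f\|_{L^1}+\|f\|_{L^2}^2\|j_g\|_{L^1}\big)+\mathcal E(f,g)+\mathcal E(g,f),$$
where $\mathcal E(f,g)$ is a finite sum of terms
$$\Big|\iint\phi_0\,\pa_xW_f|f|^2\Big|,\qquad\Big|\iint\phi_0R_f\bar f_x\Big|,\qquad\Big|\iint\phi_1R_f\bar f\Big|.$$
Here $\phi_0$ is a primitive in $x$ of $n_g$, and $\phi_1$ is either $n_g$ or a primitive of $j_g$. Each primitive vanishes at $-\infty$ or at $+\infty$.
\end{lemma}

\begin{proof}
Differentiate $\iint_{x'<x}\big(j_f(x)n_g(x')-n_f(x)j_g(x')\big)dxdx'$ in time using \eqref{laws}. The flux terms give the integral in $x$ of \eqref{square}. The source terms give $\mathcal E$, after integrating $\pa_xR_f$ and $\pa_xR_g$ by parts.
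\end{proof}

\section{Monotonicity formula}

Let $F(t,x)=\int_{-\infty}^xn(t,x')dx'\in[0,M]$, so that $F_x=n$ and $F_t=-j$.

\begin{proposition}[Monotonicity formula]\label{prmono}
There exist $c_*=c_*(M)>0$ and a smooth increasing function $g$ on $[0,M]$, with $\int_0^Mg=0$, such that the following holds. For each $H^2$ solution of mass $M$, there is a function $\mathcal P(t,x)$ with
\begin{equation}\label{intP}
\int\mathcal P\,dx\ge c_*\Big(2A_1-\frac A2\Big)
\end{equation}
and with this property: if $\chi(x)\ge0$, $\chi'\in\mathcal C_c^\infty$, and $F\ge F_0$ on the support of $\chi$ during some time interval, for a constant $F_0\ge0$, then on this interval
\begin{equation}\label{mono}
\frac d{dt}\int\chi\,g(F-F_0)\,j\,dx\ge\int\chi\mathcal P\,dx-C\|\chi'\|_{L^\infty}\|\Delta u\|_{L^2}.
\end{equation}
\end{proposition}

The function $\mathcal P$ does not depend on $\chi$ or $F_0$. Moreover, the right sides of \eqref{intP} in the $x$ and $y$ directions add up to $c_*A$.

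\begin{proof}
\step1 The weight. For $0<m\le M+1$, let
$$s(m)=3+\log\frac{M+1}m,\qquad h(s)=\frac1{s\log s}.$$
For $s\ge3$, we have
\begin{equation}\label{h}
0<-h'\le h\le1,\qquad\frac{h^2}{|h'|}=\frac1{1+\log s},\qquad\int_3^{+\infty}h\,ds=+\infty .
\end{equation}
For a constant $K$ to be chosen, define
$$\gamma(m)=K-\gamma_0(m),\qquad\gamma_0(m)=\int_m^{M+1}\frac{h(s(m'))}{m'^2}\,dm'\in\Big[0,\frac1m\Big].$$
Then $\gamma'=h/m^2$ and $\gamma''=-(2h+h')/m^3$. Let $c_*=\inf_{(0,M+1]}\gamma'>0$. We will take $g=\gamma(\cdot+\delta_0)$ for some $\delta_0\in(0,1)$, and accordingly we set $m=F-F_0+\delta_0$.

\step2 Pointwise identity. Let $\nu=n/m$ and $\tau=\nu_x=n_x/m-\nu^2$. From \eqref{lawu},
\begin{multline*}
\pa_t(\gamma j)+\pa_x\big[\gamma(q-n_{xx}+\Pi)+\gamma'nn_x\big]\\
=\gamma'(G+2n_x^2)+\gamma''n^2n_x+\gamma'n\Pi+c_1\gamma n_x^2 .
\end{multline*}
Since $\pa_xs=-\nu$,
\begin{align*}
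2\gamma'n_x^2+\gamma''n^2n_x&=2h(\tau+\nu^2)^2-(2h+h')\nu^2(\tau+\nu^2)\\
&=\pa_x\Big(\frac23h\nu^3\Big)+2h\tau^2+|h'|\nu^2\tau+\frac13|h'|\nu^4 .
\end{align*}
We use $|\nu^2\tau|\le\frac16\nu^4+\frac32\tau^2$, then $|h'|\le h$ and $n_x^2/m^2\le2\tau^2+2\nu^4$. This gives
\begin{equation}\label{pointwise}
\pa_t(\gamma j)+\pa_x\mathcal R\ge c_*G+\frac{|h'|}{12}\nu^4+\frac{|h'|}{24m^2}n_x^2+\gamma'n\Pi+c_1(K-\gamma_0)n_x^2,
\end{equation}
where $\mathcal R=\gamma(q-n_{xx}+\Pi)+\gamma'nn_x-\frac23h\nu^3$.

\step3 The terms without sign. By \eqref{K} and Lemma \ref{lefun},
$$|\Pi|\le nr,\qquad r=|c_0|\sup_y\rho+2c_1\int|\rho_x|dy,\qquad\int r^2dx\le C_0A .$$
Let $\epsilon=c_*/(2C_0)$. We have
$$\gamma'n|\Pi|\le h\nu^2r\le\frac{|h'|}{12}\nu^4+\frac{3h^2}{|h'|}r^2 .$$
By \eqref{h}, there is $m_1>0$ such that $3h^2/|h'|\le\epsilon$ and $c_1/m\le|h'|/(24m^2)$ for $m\le m_1$. For $m\ge m_1$, we use instead
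$$\gamma'n|\Pi|\le\epsilon r^2+C_1n^4,\qquad c_1\gamma_0\le C_1 .$$
The constants $m_1$ and $C_1$ are independent of $K$ and $\delta_0$. In both cases, the right side of \eqref{pointwise} is at least
$$\mathcal P=c_*G+(c_1K-C_1)n_x^2-C_1n^4-\epsilon r^2 .$$
Since $c_1>0$, it follows from \eqref{A1} and \eqref{L4} that \eqref{intP} holds for all $K\ge K_0$, where $K_0$ is independent of $\delta_0$.

\step4 Choice of the constants. By Fubini's theorem and \eqref{h},
$$\int_0^{M+1}\gamma_0\,dm=\int_3^{+\infty}h\,ds=+\infty.$$
We fix $\delta_0$ so small that $K:=\frac1M\int_{\delta_0}^{M+\delta_0}\gamma_0\ge K_0$. Then $\int_0^Mg=0$. Finally, we integrate \eqref{pointwise} against $\chi$ and bound $\int|\mathcal R|$ by \eqref{flux}. This proves \eqref{mono}.
\end{proof}

\section{Control of the $H^2$ norm}\label{secH2}

This section does not use the signs of $c_1$ and $c_2$.

\begin{proposition}[Scale invariant $H^2$ bound]\label{prH2}
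Let $u\in\mathcal C(I,H^2)$ solve \eqref{ds} on $I=[0,t_1]$. Then, with a constant independent of $t_1$,
$$\sup_I\|\Delta u(t)\|_{L^2}\lesssim\|\Delta u(0)\|_{L^2}+\Big(\int_IA\Big)^2 .$$
\end{proposition}

\subsection{Reduction of the proof}
By scaling, we assume that $\sup_I\|\Delta u\|_{L^2}=1$. We may also assume that $\theta=\int_IA\le1$. Then $\|u\|_{L_t^\infty H^2}+\|u_t\|_{L_t^\infty L^2}\lesssim1$. Lemma \ref{levirial} for the pair $(u^a,u)$, together with \eqref{L8} and \eqref{force}, gives $B(u,u)^2\lesssim1+B(u,u)$. Hence
\begin{equation}\label{Buu}
B(u,u)\lesssim1 .
\end{equation}

Fix a real $p\in\mathcal C_c^\infty$, supported in $\{\frac12\le|\zeta|\le2,\ \xi\ge\frac14\}$, whose dyadic dilates and their rotations by multiples of $\frac\pi2$ sum to $1$ on $\RR^2\setminus\{0\}$. A \emph{block} of frequency $\la\in\{1,2,4,\dots\}$ is $p(D/\la)u$, or one of the three functions obtained by rotating $p$. Let $\la_0$ be a large universal constant.

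\begin{lemma}[High frequencies]\label{lehigh}
Every block $w$ of frequency $\la\ge\la_0$ satisfies
$$\sup_I\|w(t)\|_{L^2}^2\lesssim\|w(0)\|_{L^2}^2+\la^{-4-\frac1{20}}.$$
\end{lemma}

Assume the lemma. For $\mu$ large, summing over the blocks gives
$$\sup_I\|\Delta(1-P_{\le\mu})u\|_{L^2}^2\lesssim\|\Delta u(0)\|_{L^2}^2+\mu^{-\frac1{20}}.$$
For $P=\Delta P_{\le\mu}$, we have $\frac d{dt}\|Pu\|_{L^2}^2=2\Im\int([P,V]u)\overline{Pu}$. By \eqref{force} and \eqref{Buu}, the integral of this quantity on any subinterval of $I$ is at most $C_\mu\theta^{1/2}$. Therefore
$$1\le C\|\Delta u(0)\|_{L^2}^2+C\mu^{-\frac1{20}}+C_\mu\theta^{\frac12}.$$
Fixing $\mu$ large, we find $\|\Delta u(0)\|_{L^2}+\theta^2\gtrsim1$. This is Proposition \ref{prH2}.

\subsection{Proof of Lemma \ref{lehigh}}
\leavevmode

\step1 Bilinear bounds. For $N\ge1$, let $\beta(\la)=\la^{-2}+N^{-1}\la^{-3/2}$. All implicit constants below are independent of $N$. Let $\Psi\ge1$ be the least number such that, for all blocks $w,w'$ of frequencies $\la\ge\la'$,
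\begin{equation}\label{Psi}
B(w,u)\le\Psi\la^{\frac12}\beta(\la),\qquad B(w,w')\le\Psi\la^{\frac34}\beta(\la)\beta(\la').
\end{equation}
Since $\|w\|_{L^\infty_tL^2}\lesssim\la^{-2}$, we have the crude bounds $B(w,u)\lesssim t_1^{1/2}\la^{-1}$ and $B(w,w')\lesssim t_1^{1/2}\la^{-1}\la'^{-3/2}$. Hence $\Psi$ is finite, which is the only purpose of $N$. We will show that $\Psi\lesssim1$. For a weight $\phi$, let
$$\|\phi\|_{(\la)}=\|\phi\|_{L^\infty}+\Psi^{-\frac12}\la^{-\frac38}\|\phi'\|_{L^4}.$$

Fix $\la\ge\la_0$. By symmetry, it suffices to consider the block $w=Pu$ with $P=p(D/\la)$. Let $w^*=P^*u$, $P^*=p(-D/\la)$, be the opposite block, so that $P\bar u=\overline{w^*}$. We set
$$\beta=\beta(\la),\qquad\e=\la^{-\frac1{20}},\qquad\mu=\e\la,\qquad U=P_{\le\mu}u,\qquad H=u-U.$$
The function $H$ is an average of the sum of all blocks of frequency at least $\mu/2$. Since $\beta(\mu)\le\e^{-2}\beta$, summing \eqref{Psi} gives
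\begin{equation}\label{BHH}
\|H\|_{L^\infty_tL^2}\lesssim\e^{-2}\beta,\qquad B(H,H)\lesssim\Psi\la^{\frac34}\e^{-4}\beta^2=\e\la\Psi\beta^2 .
\end{equation}
Let $f,g$ be averages of $u$, with Fourier supports in $\{|\xi|\ge\la/5,\ |\zeta|\le3\la\}$ and $\{|\zeta|\le2\mu\}$ respectively. Then $f\otimes\bar g$ has $x$-frequency of size $\la$. Thus \eqref{Psi} and Bernstein's inequality in $y$ give
\begin{equation}\label{trans}
\|fg\|_{L^2_{t,x}L^1_y}+\mu^{-\frac12}\|fg\|_{L^2}\lesssim\|f\otimes\bar g\|_{L^2}\lesssim\Psi\la^{-\frac12}\beta .
\end{equation}

\step2 Equation of a block. We have $iw_t+\Delta w=Vw+R$ with $R=[P,V]u$. The main part of $R$ is
$$R_0=U\,\K_1(\bar Uw_x)+U\,\K_1(U\overline{w_x^*}).$$
Indeed, we claim that for every weight $\phi$ and every $w^\sharp\in\{w,\la^{-1}w_x,\la^{-1}w_y\}$,
\begin{equation}\label{rem}
\Big|\iint\phi\,(R-R_0)\overline{w^\sharp}\Big|+\la^{-1}\Big|\iint\phi\,\nabla V|w|^2\Big|\lesssim\e\Psi^2\beta^2\|\phi\|_{(\la)},
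\end{equation}
and that
\begin{equation}\label{PVu}
\|P(Vu)\|_{L^2}\lesssim\e^{-2}\Psi\la^{\frac12}\beta .
\end{equation}

Write $R=[P,V]H+P(VU)$. The functions $w^\sharp$ are averages of $H$. Hence \eqref{force} with $v=H$ and \eqref{BHH} bound both the contribution of $[P,V]H$ and the second term in \eqref{rem}.

Let $\tilde P=\tilde p(D/\la)$, where $\tilde p$ is smooth and even, $0\le\tilde p\le1$, $\tilde p=1$ near the support of $p$, and $\tilde p$ is supported in $\{|\xi|\ge\frac15,\ |\zeta|\le3\}$. By \eqref{K}, the operator $Q=\tilde P(c_0+\K_2\pa_y)$ has symbol $\tilde p(\zeta/\la)(c_0\pm c_2\eta/\xi)$, so its kernel is bounded in $L^1$. Let $\tilde w=\tilde Pu$ and $\sigma=\tilde w\bar U+U\overline{\tilde w}$. Considering the Fourier supports,
$$P(VU)=P\big(U(\K_1\pa_x+Q)|H|^2\big)+P(UQ\sigma)+P(U\K_1\sigma_x)=:R_1+R_2+R_3.$$
In each term we write $Pf=\int k(a)f^ada$, where $\int(1+\la|a|)|k(a)|da\lesssim1$.

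By \eqref{trace} and \eqref{L8}, the function $(\K_1\pa_x+Q)|H|^2$ has norm $\lesssim B(H,H)$ in $L^2_{t,x}L^\infty_y$. From \eqref{BHH}, \eqref{trans} and $\beta\lesssim\la^{-3/2}$,
$$\iint|R_1||w^\sharp|\lesssim\e\la\Psi\beta^2\cdot\Psi\la^{-\frac12}\beta\lesssim\e\Psi^2\beta^2 .$$
Next, by \eqref{trans},
$$\iint|R_2||w^\sharp|\lesssim\|\sigma\|_{L^2}\sup_a\|U^aw^\sharp\|_{L^2}\lesssim\mu\la^{-1}\Psi^2\beta^2=\e\Psi^2\beta^2 .$$
Finally,
$$R_3=\int k(a)\,U^a\K_1\pa_x\big(\tilde w^a\overline{U^a}+U^a\overline{\tilde w^a}\big)\,da .$$
If we let $\pa_x$ act only on $\tilde w^a$ and replace each $U^a$ by $U$, we obtain exactly $R_0$. Now $\mu^{-1}U_x$ and $(\mu|a|)^{-1}(U^a-U)$ are averages of $u$ with frequencies $|\zeta|\le2\mu$. Moreover,
\begin{equation}\label{quad}
\iint|f_1g_1\,\K_1(f_2g_2)|\le|c_1|\,\|f_1\otimes\bar g_1\|_{L^2}\|f_2\otimes\bar g_2\|_{L^2}.
\end{equation}
Therefore \eqref{trans} gives $\iint|R_3-R_0||w^\sharp|\lesssim\mu\la^{-1}\Psi^2\beta^2$, and \eqref{rem} is proved.

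Since $\|U\|_{L^\infty_t(X\cap L^\infty)}\lesssim1$, the same bounds give $\|R_i\|_{L^2}\lesssim\Psi\la^{1/2}\beta$ for $i=1,2,3$. Also, $\|VH\|_{L^2}\lesssim\mu^{-3/2}$ by \eqref{VL2}. This proves \eqref{PVu}.

\step3 Weighted $L^2$ estimate. Let $Z=w\otimes\bar U$. We claim that
\begin{equation}\label{gauge}
\sup_I\|w(t)\|_{L^2}^2+\la\|Z\|_{L^2}^2\lesssim\|w(0)\|_{L^2}^2+\e\Psi^2\beta^2 .
\end{equation}
Let $\kappa=24|c_1|+3$ and $\omega(t,x)=\exp(-\kappa\int_{-\infty}^xn_U)$. Then $\omega\approx1$ and $|\omega_x|+|\omega_t|\lesssim1$. By \eqref{laws} for $w$ and $U$,
\begin{multline}\label{domega}
\frac d{dt}\int\omega|w|^2=-\kappa\int\omega(n_Uj_w-j_Un_w)\,dx+2\Im\int\omega\bar wR\\
-2\kappa\Im\int\phi\,\bar U\,[P_{\le\mu},V]u,
\end{multline}
where $\phi=\int_x^{+\infty}\omega n_w$. Call a term \emph{negligible} if its integral on every interval $[0,t]\subset I$ is $O(\e\Psi^2\beta^2)$.

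By \eqref{L8} and \eqref{Psi}, $\|\phi\|_{L^\infty}+\|\phi'\|_{L^4}\lesssim\Psi^{1/2}\la^{3/8}\beta^2$. Since $\mu^{-1}\la^{3/8}\le\e$, the last term of \eqref{domega} is negligible, by \eqref{force} with $v=u$. So is the contribution of $R-R_0$, by \eqref{rem}.

In the rest of this step, norms are taken at fixed time. The $x$-frequencies of $Z$ lie in $[\la/5,3\la]$. Hence $D_xZ=\la\,b(D_x/\la)Z$, for a function $b$ with $\frac16\le b\le4$ and $b-1\in\mathcal C_c^\infty$. The commutator of $b(D_x/\la)$ with $\sqrt\omega$ is $O(\la^{-1})$ on $L^2$. Therefore
\begin{gather*}
\int\omega(n_Uj_w-j_Un_w)\,dx=2\Re\int\omega\bar ZD_xZ\ge\frac\la3\|\sqrt\omega Z\|_{L^2}^2-C\|Z\|_{L^2}^2,\\
\|\sqrt\omega\,w_x\otimes\bar U\|_{L^2}\le4\la\|\sqrt\omega Z\|_{L^2}+C\|Z\|_{L^2}+\|w\otimes\bar U_x\|_{L^2}.
\end{gather*}
By \eqref{quad} and \eqref{trans}, the first term of $R_0$ thus contributes at most $8|c_1|\la\|\sqrt\omega Z\|_{L^2}^2$ to \eqref{domega}, up to negligible terms. By the choice of $\kappa$,
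$$\frac d{dt}\int\omega|w|^2+\la\|\sqrt\omega Z\|_{L^2}^2\le2\Im\mathcal Q(w,w^*)+\text{negligible terms},$$
where
$$\mathcal Q(f,g)=\int\omega\,\bar f\,U\,\K_1(U\bar g_x)\,dz .$$
To prove \eqref{gauge}, it remains to show that $\mathcal Q(w,w^*)$ is negligible.

\step4 Normal form. For $\tau\ge0$, let $f=e^{\tau\Delta}w$ and $g=e^{\tau\Delta}w^*$. Then $\pa_\tau f=-if_t+e^{\tau\Delta}P(Vu)$, and similarly for $g$. The form $\mathcal Q$ is antilinear in both arguments, so
\begin{multline}\label{nf}
\mathcal Q(w,w^*)=-\int_0^{+\infty}\Big[i\frac d{dt}\mathcal Q(f,g)-i\dot{\mathcal Q}(f,g)\\
+\mathcal Q\big(e^{\tau\Delta}P(Vu),g\big)+\mathcal Q\big(f,e^{\tau\Delta}P^*(Vu)\big)\Big]d\tau .
\end{multline}
Here $\dot{\mathcal Q}$ collects the terms where $\pa_t$ acts on $\omega$ or on $U$, with $U_t=i\Delta U-iP_{\le\mu}(Vu)$.

The kernels of $e^{\tau\Delta}P$ and $e^{\tau\Delta}P^*$ have $L^1$ norms $\lesssim e^{-c\tau\la^2}$. We integrate the bracket on $[0,t]$ and use \eqref{quad} and \eqref{trans}. Each term is then bounded by $\la e^{-c\tau\la^2}$ times:
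\begin{itemize}
\item $\beta^2$ for the boundary terms;
\item $\mu^2\la^{-1}\Psi^2\beta^2$ for the terms containing $\omega_t$ or $\Delta U$;
\item $\Psi\beta^2$ for those containing $P_{\le\mu}(Vu)$, because $\|Vu\|_{L^2}\lesssim1$ and $w,w^*$ have norms $\lesssim\la^{1/2}\beta$ in $L^\infty_tX$;
\item $\e^{-2}\Psi^2\beta^2$ for the last two terms, by \eqref{PVu} and its analogue for $P^*$.
\end{itemize}
Since $\int_0^{+\infty}\la e^{-c\tau\la^2}d\tau\lesssim\la^{-1}$, all these contributions are $O(\e\Psi^2\beta^2)$. This proves \eqref{gauge}.

\step5 Bound on $\Psi$. By Bernstein's inequality and \eqref{trans},
$$\|\nabla w\otimes\bar U\|_{L^2}\lesssim\la\|Z\|_{L^2}+\mu\Psi\la^{-\frac12}\beta .$$
Hence \eqref{quad}, together with \eqref{gauge} for $w$ and $w^*$, bounds the contribution of $R_0$. Combining this with \eqref{rem},
\begin{equation}\label{source}
\Big|\iint\phi\,R\,\overline{w^\sharp}\Big|+\la^{-1}\Big|\iint\phi\,\nabla V|w|^2\Big|\lesssim\big(1+\la^{-\frac1{20}}\Psi^2\big)\beta(\la)^2\|\phi\|_{(\la)} .
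\end{equation}
This also holds for $\la<\la_0$, directly from \eqref{force} with $v=u$.

Consider the weights $\phi_0,\phi_1$ of Lemma \ref{levirial}. By \eqref{L8} and \eqref{Psi}, a block of frequency $\la$ has norm $\lesssim\Psi^{1/4}\la^{3/16}\beta(\la)$ in $L^8_{t,x}L^2_y$. So the weights built on this block satisfy
$$\|\phi_0\|_{(\la)}+\la^{-1}\|\phi_1\|_{(\la)}\lesssim\beta(\la)^2 .$$
Summing over the blocks, and using \eqref{Buu} for the low frequencies, we get $\|u\|_{L^8_{t,x}L^2_y}+\|u_x\|_{L^8_{t,x}L^2_y}\lesssim\Psi^{1/4}$. So the weights built on $u$ satisfy
$$\|\phi_0\|_{(1)}+\|\phi_1\|_{(1)}\lesssim1.$$
Note also that $\|\phi\|_{(\la)}\le\|\phi\|_{(\la')}\le\la^{3/8}\|\phi\|_{(\la)}$ for $1\le\la'\le\la$.

We now apply Lemma \ref{levirial}, in both directions, to the pairs $(w^a,u)$ and $(w^a,w')$. The source terms of the blocks are estimated by \eqref{source}, and that of $u$ by \eqref{force}. We obtain
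\begin{align*}
B(w,u)^2&\lesssim\la\big(1+\la^{-\frac1{20}}\Psi^2\big)\beta(\la)^2+\Psi^{\frac12}\la^{\frac38}\beta(\la)^2,\\
B(w,w')^2&\lesssim\la^{\frac{11}8}\Psi^2\beta(\la)^2\beta(\la')^2 .
\end{align*}
We use these bounds for $\la\ge\la_1$, and \eqref{Buu} for $\la<\la_1$. Comparing with \eqref{Psi},
$$\Psi^2\le C(\la_1)+C\la_1^{-\frac1{20}}\Psi^2 .$$
For $\la_1$ large, this gives $\Psi\lesssim1$. Letting $N\to+\infty$ in \eqref{gauge} proves Lemma \ref{lehigh}. \qed

\section{Absence of collapse}

In this section, $u\in\mathcal C([0,T),\Sigma)$ is a nonzero solution of \eqref{ds}, not necessarily maximal. Let
$$\Lambda(t)=\|\Delta u_0\|_{L^2}^{\frac12}+\int_0^tA .$$
This function is nondecreasing, and by Proposition \ref{prH2},
\begin{equation}\label{Lambda}
\|\Delta u(t)\|_{L^2}\lesssim\Lambda(t)^2,\qquad\|j(t)\|_{L^1}\lesssim\|\nabla u(t)\|_{L^2}\lesssim\Lambda(t).
\end{equation}

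\subsection{No blow up at integrable speed}

\begin{proposition}\label{prno}
If $T<+\infty$ and $\int_0^T\Lambda<+\infty$, then $\Lambda$ is bounded on $[0,T)$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda(t)\to+\infty$ as $t\uparrow T$. Since $\Lambda$ is nondecreasing and integrable,
\begin{equation}\label{small}
\int_0^t\Lambda^2=o(\Lambda(t))\quad\text{as }t\uparrow T .
\end{equation}

\step1 Localization. By \eqref{Lambda}, $j\in L^1([0,T)\times\RR)$. Hence $F(t,x)$ converges as $t\uparrow T$, for almost every $x$, to a nondecreasing function $F_T(x)$. Since $F_T-F(0)\in L^1$, this function has limits $0$ at $-\infty$ and $M$ at $+\infty$.

Let $0<\epsilon<1$. For $x_0\in\RR$, let $m^\pm=F_T(x_0\pm0)$. For $x_0=\pm\infty$, let $m^-=m^+=F_T(x_0)$. Since $F(t,\cdot)$ is monotone, each $x_0\in[-\infty,+\infty]$ has an interval neighborhood, bounded if $x_0$ is finite, on which
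$$m^--\epsilon\le F(t,x)\le m^++\epsilon\quad\text{for $t$ close to $T$}.$$
By compactness, finitely many such neighborhoods $O_i$, attached to distinct points $x_i$, cover $[-\infty,+\infty]$. Let $m_i^\pm$ be the corresponding values, so that $\sum_i(m_i^+-m_i^-)\le M$. Let $\chi_i\ge0$ be a subordinate partition of unity with $\chi_i'\in\mathcal C_c^\infty$.

Set $F_i=\max(m_i^--\epsilon,0)$ and, for $t$ close to $T$,
$$J_1(t)=\sum_i\int\chi_i\,g(F-F_i)\,j\,dx .$$
Define $J_2$ in the same way in the $y$ direction. Proposition \ref{prmono} and \eqref{Lambda} give $\frac d{dt}(J_1+J_2)\ge c_*A-C_\epsilon\Lambda^2$. By \eqref{small},
\begin{equation}\label{lower}
J_1(t)+J_2(t)\ge(c_*-o(1))\Lambda(t)\quad\text{as }t\uparrow T.
\end{equation}

\step2 Decomposition of $J_1$. Let $g_i$ be the mean value of $g$ on $[0,m_i^+-m_i^-]$, with $g_i=g(0)$ if $m_i^+=m_i^-$. Define
$$\Gamma_i(m)=\int_{m_i^-}^m\big(g(m'-m_i^-)-g_i\big)dm'\quad\text{for }m_i^-<m<m_i^+,$$
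and set $\Gamma_i=\Gamma_i'=0$ elsewhere. The function $\Gamma_i$ is Lipschitz. Since $g$ is increasing and has mean zero on $[0,M]$,
$$g_i\le0\qquad\text{and}\qquad\Gamma_i\le0 .$$
Let $E_i(t)=\{x\in O_i:\ F(t,x)\notin(m_i^-,m_i^+)\}$. On $O_i$, we have
$$|g(F-F_i)-g_i-\Gamma_i'(F)|\lesssim\epsilon+(m_i^+-m_i^-)\mathbf 1_{E_i}.$$
Moreover, $\int_{E_i}n\le2\epsilon$ and $|j|\le\sqrt{nq}$, so $\int_{E_i}|j|\lesssim\sqrt\epsilon\,\Lambda$. Therefore, with $C$ independent of $\epsilon$,
\begin{equation}\label{decomp}
J_1\le\sum_ig_i\int\chi_ij\,dx+\sum_i\int\chi_i\Gamma_i'(F)j\,dx+C\sqrt\epsilon\,\Lambda .
\end{equation}

\step3 Contradiction. By \eqref{lawu}, \eqref{flux} and $c_1>0$, we have $\frac d{dt}\int\chi_ij\ge-C_\epsilon\Lambda^2$. Hence $\int\chi_ij\ge-o(\Lambda)$ by \eqref{small}. Since $g_i\le0$, the first sum in \eqref{decomp} is at most $o(\Lambda)$.

If $\Gamma_i\not\equiv0$, then $\chi_i$ has compact support. Also, $\Gamma_i(F_T)=0$ almost everywhere, because $F_T$ jumps from $m_i^-$ to $m_i^+$ at $x_i$. Since $F_t=-j$,
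$$\int_t^T\!\!\int\chi_i\Gamma_i'(F)j\,dx\,dt'=\int\chi_i\,\Gamma_i(F(t,x))\,dx\le0 .$$
Integrating \eqref{decomp}, we conclude that
$$\int_t^TJ_1\le\big(C\sqrt\epsilon+o(1)\big)\int_t^T\Lambda\quad\text{as }t\uparrow T .$$
The same holds for $J_2$. For $\epsilon$ small, this contradicts \eqref{lower}.
\end{proof}

\subsection{Conclusion}
We now prove Theorem \ref{main}. Since $V$ is real,
\begin{equation}\label{var}
\|zu(t)\|_{L^2}\le\|zu_0\|_{L^2}+2L(t).
\end{equation}

\step1 If $\Lambda$ is unbounded, then (Escape) holds. Let $J$ be the sum of $\int g(F)j\,dx$ and of its counterpart in the $y$ direction. Proposition \ref{prmono} with $\chi=1$ and $F_0=0$ gives $J'\ge c_*A$. On the other hand, $|J|\lesssim\|\nabla u\|_{L^2}\lesssim\Lambda$. Hence, for $t$ close to $T$,
$$J(t)\approx\|\nabla u(t)\|_{L^2}\approx\Lambda(t)\to+\infty .$$
Next, $L(t)/(1+t)\to+\infty$. This is clear if $T=+\infty$, and follows from Proposition \ref{prno} if $T<+\infty$.

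Let $\Gamma(m)=\int_0^mg$. Since $\Gamma(0)=\Gamma(M)=0$, we have for every $x_0\in\RR$
$$\int|\Gamma(F)|\,dx\lesssim\int\min(F,M-F)\,dx\le\int|x-x_0|\,n\,dx .$$
Moreover, $-\frac d{dt}\int\Gamma(F)dx=\int g(F)j\,dx$. Integrating in time and adding the two directions, we find $c>0$ such that, for $t$ close to $T$,
$$\inf_{z_0}\int|z-z_0|\,\rho\,dz\ge2cML(t).$$
By \eqref{var}, $\|zu\|_{L^2}\le3L$ for such $t$. Let $C_2$ be a large constant. If $|z_0|\le C_2L$, the Cauchy--Schwarz inequality gives
$$cML\le\int_{|z-z_0|>cL}|z-z_0|\,\rho\lesssim L\Big(\int_{|z-z_0|>cL}\rho\Big)^{\frac12}.$$
If $|z_0|>C_2L$, the ball $|z-z_0|\le cL$ carries mass at most $M/2$, by Chebyshev's inequality. This proves \eqref{escape}. Note that this step does not require $u$ to be maximal.

\step2 If $u$ is maximal and $\Lambda$ is bounded, then (Scattering) holds. By \eqref{Lambda} and \eqref{crit}, $u$ is global and bounded in $H^2$. Let $v\in\mathcal C([-1,0),\Sigma)$ be the solution given by \eqref{pc}. By \eqref{var},
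$$\|zv(s)\|_{L^2}=|s|\,\|zu(-1/s)\|_{L^2}$$
is bounded on $[-1,0)$. Hence step 1, applied to $v$, shows that the function $\Lambda$ associated with $v$ is bounded.

Thus $v$ is bounded in $H^2$, and $v_s$ is bounded in $L^2$. Therefore $v(s)$ has a limit $v_0$ in $L^2$, and $\|v(s)-e^{is\Delta}v_0\|_{L^2}\to0$ as $s\uparrow0$. The inverse of \eqref{pc} preserves the $L^2$ norm and maps $e^{is\Delta}v_0$ to a free wave $e^{it\Delta}u_+$. Theorem \ref{main} follows. \qed

\appendix

\section{The Cauchy problem}\label{app}

Local existence for large data is due to Hayashi \cite{Ha}. We prove here the version stated in the introduction, using a short time form of the arguments of Section \ref{secH2}. Norms are taken at fixed time. By \eqref{K},
\begin{equation}\label{tri}
\|f_1\K_i(f_2f_3)\|_{L^2}\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_{L^2},
\end{equation}
and the $L^2$ norm may be placed on any of the three factors. Let $S$ be either $P_{\le N}$ or the identity, and set
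$$\mathcal L_vf=2v\,S\big(\K_1\Re(\bar vf_x)+\K_2\Re(\bar vf_y)\big).$$
For $v\in H^2$ and $f\in L^2$, this is defined in $H^{-1}$ through
\begin{equation}\label{leib}
v_1S\K_i(v_2\pa f)=\pa\big(v_1S\K_i(v_2f)\big)-(\pa v_1)S\K_i(v_2f)-v_1S\K_i(f\pa v_2).
\end{equation}

\begin{lemma}[Linear estimate]\label{lelin}
Assume that $\|v\|_{L^2}^2\le M$ and $\|v\|_{H^2}+\|v_t\|_{L^2}\le r$ on $[0,t_1]$. Let $f,E\in L^\infty([0,t_1],L^2)$ satisfy $if_t+\Delta f=\mathcal L_vf+E$. Then $f\in\mathcal C([0,t_1],L^2)$ and, uniformly in $N$,
$$\|f(t)\|_{L^2}^2\le C\|f(0)\|_{L^2}^2+C_r\int_0^t\big(\|f\|_{L^2}^2+\|E\|_{L^2}^2\big),$$
where $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
With $P,P^*,\tilde P$ as in Section \ref{secH2}, let $w=Pf$, $w^*=P^*f$ and $\tilde w=\tilde Pf$. Let $U=P_{\le c\la}v$, with $c$ small and universal. We claim that
\begin{equation}\label{para}
iw_t+\Delta w=U\K_1(\bar USw_x)+U\K_1(U\overline{Sw_x^*})+O_{L^2}(C_rd_\la),
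\end{equation}
where $d_\la=\|\tilde w\|_{L^2}+\la^{-1/2}\|f\|_{L^2}+\|\tilde PE\|_{L^2}$.

Indeed, $\la\|v-U\|_X+\|\nabla(v-U)\|_X\le C_r\la^{-1/2}$. So \eqref{tri} and \eqref{leib} allow us to replace $v$ by $U$ in $P\mathcal L_vf$. We may then replace $f$ by $\tilde w$, and $S$ by $S\tilde P$. The term with $\K_2$ is an error term, because $\tilde P\K_2\pa_y$ is bounded on $L^2$ and $\|U\|_{L^\infty}+\|\nabla U\|_X\le C_r$. In the term with $\K_1$, we commute $P$ and $S\tilde P$ with $U$ as we did for $R_3$. This costs $C_r\la^{-1}\|\tilde w_x\|_{L^2}$, and \eqref{para} follows.

Define $\omega$ and $\mathcal Q$ as in Section \ref{secH2}, and let $\sigma=(\omega n_U)^{1/2}$. Then $\omega\approx1$ and $|\omega_t|+|\sigma|+|\sigma_x|\le C_r$. Commuting Fourier multipliers with $\sigma$,
\begin{gather*}
\int\sigma^2j_w\,dx\ge\frac\la3\|\sigma w\|_{L^2}^2-C_r\|w\|_{L^2}^2,\\
\|\sigma Sw_x\|_{L^2}\le3\la\|\sigma w\|_{L^2}+C_r\|w\|_{L^2}.
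\end{gather*}
Since $\omega_x=-\kappa\sigma^2$, we obtain
$$\frac d{dt}\int\omega|w|^2\le2\Im\mathcal Q(w,Sw^*)+C_rd_\la^2 .$$
We apply to $\mathcal Q(w,Sw^*)$ the identity \eqref{nf}, with the source terms of $w$ and $Sw^*$ in place of $P(Vu)$ and $P^*(Vu)$. These source terms are $O_{L^2}(C_r\la d_\la)$, and $\|U_t\|_X\le C_r\la^{1/2}$. By \eqref{tri}, the boundary terms are at most $C_r\la^{-1}\|w\|_{L^2}\|w^*\|_{L^2}$, and the other terms are at most $C_r\int d_\la^2\,dt$.

For $\la\ge\la_r$ large, we add the estimates for $w$ and $w^*$ and absorb the boundary terms:
$$\sup_{[0,t]}\|w\|_{L^2}^2\le C\big(\|w(0)\|_{L^2}^2+\|w^*(0)\|_{L^2}^2\big)+C_r\int_0^td_\la^2 .$$
For the low frequencies, $P_{\le2\la_r}\mathcal L_v$ is bounded on $L^2$, so the plain $L^2$ estimate applies. Summing gives the bound. It also shows that the Littlewood--Paley series of $f$ converges uniformly in time, which gives the continuity.
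\end{proof}

Let $u_0\in H^2$. For $S=P_{\le N}$, the equation $iu_t+\Delta u=(SV)u$ conserves the mass, and $\|SV\|_{W^{2,\infty}}\le C_NM$. Hence it has a global solution $u^N\in\mathcal C_tH^2$. By the Leibniz rule and \eqref{tri}, each second derivative $f$ of $u^N$ solves the equation of Lemma \ref{lelin} with $v=u^N$ and $\|E\|_{L^2}\lesssim\|u^N\|_{H^2}^3$. By a continuity argument, $u^N$ is bounded in $H^2$, uniformly in $N$, on a time interval depending only on $\|u_0\|_{H^2}$.

For $N'\ge N$, the difference $f=u^N-u^{N'}$ solves the same equation with $v=\frac12(u^N+u^{N'})$ and
$$\|E\|_{L^2}\le C_r\big(\|f\|_{L^2}+N^{-1}\big).$$
Here we use $|u^N|^2-|u^{N'}|^2=2\Re(\bar vf)$, and the bound $\|V\|_{L^\infty}+\sup_a\|(\nabla V)^au\|_{L^2}\le C_r$, which follows from \eqref{K} and \eqref{Vx}. Thus $u^N$ converges in $\mathcal C_tL^2$ to a solution $u\in L^\infty_tH^2$ of \eqref{ds}. The same two estimates, with $S$ the identity, give continuity in $H^2$ and uniqueness. The criterion \eqref{crit} follows.

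Finally, let $\psi=\min(|z|,K)$. An integration by parts gives
$$\|\psi\nabla u\|_{L^2}^2\lesssim\|\psi^2u\|_{L^2}\|\Delta u\|_{L^2}+\|u\|_{L^2}^2.$$
Since $V$ is real, $\big|\frac d{dt}\|\psi^2u\|_{L^2}^2\big|\lesssim\|\psi^2u\|_{L^2}\|\psi\nabla u\|_{L^2}$. Letting $K\to+\infty$, we see that for $u_0\in\Sigma$ the norm $\||z|^2u(t)\|_{L^2}$ is finite and continuous. Hence $u\in\mathcal C([0,T),\Sigma)$.

\end{document}
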